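\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.0cm,left=2.1cm,right=2.1cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cnt}{\mathfrak{n}}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\osc}{osc}

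\begin{document}
\title[Bulk spectrum at every degree scale]{Bulk Spectrum of Directed Inhomogeneous Random Graphs at Every Degree Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the eigenvalues of the adjacency matrix $A_n$ of a sparse directed random graph with independent edges and average degree scale $s_n$. For the directed Chung--Lu model we prove that the empirical spectral distribution of $A_n/\sqrt{s_n}$ converges, both when $s_n$ diverges, however slowly, and when $s_n$ tends to a constant. The weights need only converge in distribution and in mean, so they may vanish or have infinite variance. For diverging degrees the limit is explicit; for bounded degrees it is the Brown measure of a multi-type Galton--Watson tree. Both results follow from one bound on small singular values, which also covers block models and arbitrary sparse digraphs perturbed by a linear number of random edges.

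\par\bigskip\noindent
{\it MSC 2020:} 60B20, 05C80.
\par\smallskip\noindent
{\it Keywords:} non-Hermitian random matrices, inhomogeneous random graphs, circular law, Brown measure.
\end{abstract}

\section{Introduction}

The eigenvalue distribution of a large sparse undirected graph is determined by the neighborhood of a typical vertex. This fails for directed graphs. A directed cycle and a directed path differ in one edge, yet the first has the roots of unity as eigenvalues and the second is nilpotent. In Girko's method the difference is carried by the smallest singular values of the shifted adjacency matrix, and controlling them is the main step in every proof of the circular law; see \cite{TVK} and the survey \cite{BC}.

For homogeneous graphs this control is now available at all sparse degree scales. The circular law for the directed Erd\H{o}s--R\'enyi graph was proved by Basak and Rudelson \cite{BR} for degrees much larger than $\log^2n$, and by Rudelson and Tikhomirov \cite{RT} for all diverging degrees; a shorter proof is in \cite{SSSb}. Sah, Sahasrabudhe and Sawhney \cite{SSSa} established the existence of a limit at constant mean degree, and Coste and Zhu \cite{CZ} found the outer radius of its support. He and Huang \cite{HH} recently settled the case of regular digraphs of fixed degree.

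Less is known without homogeneity. Dense matrices with a variance profile are treated in \cite{AEK,CHNR}. Han and Song \cite{HS} allow very general sparse profiles, but their condition on the entry law excludes atoms, and hence adjacency matrices. The closest result to ours is due to Hazra and Passuello \cite{HP}. They prove a bulk limit for the directed Chung--Lu graph with weights bounded above and below, when either $s_n\sim n^\alpha$, or $\log^2n\ll s_n\ll n$ and the two halves of the vertex set carry identical weights. They expect the last condition to be unnecessary, leave unbounded weights aside, and list bounded degrees as an open problem.

In this paper we remove all these restrictions. First, we prove the Chung--Lu bulk limit for every diverging degree scale, with no pairing of the weights and no upper or lower bound on them. Second, we prove that the spectrum converges when the mean degree is constant, which extends the theorem of \cite{SSSa} to inhomogeneous graphs. Third, we show that neither statement depends on the rank-one structure. It is enough that most connection probabilities are at most $1/2$ and dominate a small multiple of those of a Chung--Lu graph.

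The proof does not adapt the existing invertibility estimates and does not use them. We average over the spectral parameter throughout. This makes it possible to show, for an arbitrary matrix, that near-null vectors are spread over many coordinates. Random edges then hit these coordinates and remove the small singular values, one scale at a time.\\

\paragraph*{\bf Outline}
Section~\ref{sec:results} contains the models, the results, examples and a discussion. Section~\ref{sec:prelim} proves the spreading of near-null vectors. Section~\ref{sec:single} shows that no single scale of small singular values contributes to the logarithmic potential, and Section~\ref{sec:sum} sums over the scales. Section~\ref{sec:bulk} identifies the limits.\\

\paragraph*{\bf Notation}
For an $n\times n$ matrix $M$ with eigenvalues $\lambda_i$ and singular values $\sigma_i$, we put $\mu_M=\frac1n\sum_i\delta_{\lambda_i}$ and $\nu_M=\frac1n\sum_i\delta_{\sigma_i}$. We write $\|M\|_F$ for the Frobenius norm, $M_x$ for row $x$, $M_I$ for the matrix of the rows in $I$, and $M_{IJ}$ for a submatrix. Multiples of the identity are written as scalars. The disk of center $z$ and radius $r$ is $\mathcal B(z,r)$, and $dz$ is Lebesgue measure on $\C$. A sequence of random digraphs \emph{converges locally} if, for every $k$, the ball of radius $k$ around a uniform vertex converges in law; distances ignore orientation.

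\section{Models and Results}\label{sec:results}

Throughout, $A_n=(a_{xy})_{x,y\in[n]}$ has independent Bernoulli entries with $\p(a_{xy}=1)=p_{xy}$, and $1\le s_n\le n$.

\subsection{Directed Chung--Lu model}
Let $w_x^\pm\ge0$ be weights with $\sum_xw_x^+=\sum_xw_x^-=\w>0$. Put $\bar w_x^\pm=\sqrt{n/\w}\,w_x^\pm$ and
\begin{equation}\label{eq:CL}
p_{xy}=1\wedge\frac{s_nw_x^+w_y^-}{\w}=1\wedge\frac{s_n\bar w_x^+\bar w_y^-}{n}.
\end{equation}
The normalization $s_n\ge1$ costs nothing, since a constant factor can be moved into the weights.

\begin{assumption}[Weight profile]\label{ass:weights}
The measures $\frac1n\sum_x\delta_{(\bar w_x^+,\bar w_x^-)}$ converge weakly to the law $\rho$ of a pair $(X^+,X^-)\in[0,\infty)^2$, and $\frac1n\sum_x\bar w_x^\pm\to\E X^\pm<\infty$.
\end{assumption}

\begin{assumption}[Sparsity]\label{ass:sparse}
We have $s_n\ll n$, and for some $c>0$ at most $n^{2-c}$ pairs satisfy $p_{xy}>1/2$.
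\end{assumption}

The second half of Assumption~\ref{ass:sparse} is automatic if the weights are bounded. It is also automatic if $s_n\le n^{1-c}$, because $\sum_{x,y}p_{xy}=O(ns_n)$. In particular, both assumptions hold in the setting of \cite{HP}.

\subsubsection{Diverging degrees}
Let $Y=X^+X^-$. For $r>0$ define
\begin{equation}\label{eq:gamma}
\gamma(r)=\min\Big\{\gamma\ge0:\ \E\Big[\frac{Y}{\gamma Y+r^2}\Big]\le1\Big\}.
\end{equation}
Thus $\gamma(r)=0$ if $r^2\ge\E Y$, and otherwise $\gamma(r)$ is the unique positive value giving equality. The function $\gamma$ is continuous and non-increasing, with $\gamma(0+)=\p(Y>0)$ and $\gamma(\infty)=0$.

\begin{theorem}[Bulk limit, diverging degrees]\label{thm:div}
Suppose that Assumptions~\ref{ass:weights} and~\ref{ass:sparse} hold and that $s_n\to\infty$. Then $\mu_{A_n/\sqrt{s_n}}$ converges weakly in probability to the rotation invariant probability measure $\mu$ with
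\[
\mu(\{|z|>r\})=\gamma(r),\qquad r>0.
\]
In particular $\mu(\{0\})=\p(Y=0)$, and $\mu$ has compact support if and only if $\E Y<\infty$.
\end{theorem}

\begin{remark}
For weights bounded above and below this is the limit found in \cite{HP} by means of \cite{HL}. Indeed, with $t=1-\gamma(r)$, equality in \eqref{eq:gamma} says that the $S$-transform of the law of $Y$ takes the value $t/r^2$ at $t-1$. Some growth of $s_n$ is necessary in general: for unit weights and bounded $s_n$, a positive fraction of the rows vanish.
\end{remark}

\subsubsection{Bounded degrees}
Let $s<\infty$ and let $(G,o)$ be the local limit of a sequence of random digraphs with bounded mean degree. Erase the edges touching a vertex of total degree larger than $K$, and let $\mathbf A_K$ be the resulting bounded adjacency operator. Let $\nu_z^K$ be the expected spectral measure of $|\mathbf A_K/\sqrt s-z|$ at the root. As $K\to\infty$ these measures converge weakly to a measure $\nu_z$; see Section~\ref{sec:bulk}. The \emph{Brown measure} of $(G,o)$ is the probability measure $\mu$ with
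\begin{equation}\label{eq:brown}
\int_\C\log|\zeta-z|\,d\mu(\zeta)=\int_0^\infty\log\sigma\,d\nu_z(\sigma),\qquad z\in\C.
\end{equation}
Its existence is part of the statements below; see \cite{HSch,CZ} for the operator-algebraic definition.

The tree $\mathcal T(s,\rho)$ is built as follows. The root has a type with law $\rho$. A vertex of type $(x^+,x^-)$ has new out-neighbors and new in-neighbors, whose types $(y^+,y^-)$ form independent Poisson processes of intensities $sx^+y^-\,d\rho(y^+,y^-)$ and $sx^-y^+\,d\rho(y^+,y^-)$ respectively.

\begin{theorem}[Bulk limit, bounded degrees]\label{thm:bdd}
Suppose that Assumption~\ref{ass:weights} holds and that $s_n\to s<\infty$. Then $\mu_{A_n/\sqrt{s_n}}$ converges weakly in probability to the Brown measure of $\mathcal T(s,\rho)$.
\end{theorem}

\subsection{General model}
For arbitrary $(p_{xy})$ and $s\in[1,n]$, define the truncated expected degrees
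\[
\omega_x^+=1\wedge\frac1s\sum_yp_{xy},\qquad \omega_y^-=1\wedge\frac1s\sum_xp_{xy}.
\]
Fix $c_0\in(0,1)$. Call the pair $(x,y)$ \emph{regular} if
\begin{equation}\label{eq:regular}
c_0\,\frac sn\,\omega_x^+\omega_y^-\le p_{xy}\le\frac12 .
\end{equation}

\begin{assumption}[The class $\mathcal C_n(c_0)$]\label{ass:general}
We have $\sum_{x,y}p_{xy}\le ns/c_0$, and all but at most $n^{2-c_0}$ pairs are regular.
\end{assumption}

\begin{theorem}[Small singular values]\label{thm:main}
For every $c_0\in(0,1)$ and every compact set $\Omega\subset\C$,
\[
\lim_{\eta\downarrow0}\ \limsup_{n\to\infty}\ \sup_{\mathcal C_n(c_0)}\ \int_\Omega\E\int\log\Big(1+\frac{\eta^2}{\sigma^2}\Big)\,d\nu_{A_n/\sqrt s-z}(\sigma)\,dz=0,
\]
where the supremum runs over all $s\in[1,n]$ and $(p_{xy})$ satisfying Assumption~\ref{ass:general}.
\end{theorem}

\begin{corollary}[Bulk limit, general model]\label{cor:general}
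Suppose that Assumption~\ref{ass:general} holds for all large $n$, with $s=s_n$ and a fixed $c_0$.
\begin{enumerate}
\item[(i)] If for every $z$ the measures $\nu_{A_n/\sqrt{s_n}-z}$ converge weakly in probability to a deterministic probability measure $\nu_z$, then $\mu_{A_n/\sqrt{s_n}}$ converges weakly in probability to a probability measure $\mu$ satisfying \eqref{eq:brown}.
\item[(ii)] If $s_n\to s<\infty$ and the graphs converge locally, then $\mu_{A_n/\sqrt{s_n}}$ converges weakly in probability to the Brown measure of the local limit.
\end{enumerate}
\end{corollary}

The Chung--Lu model belongs to this class. Indeed, $m_n=\frac1n\sum_x\bar w_x^\pm$ is bounded, $\sum_{x,y}p_{xy}\le ns_nm_n^2$, and $\omega_x^+\omega_y^-\le1\wedge m_n^2\bar w_x^+\bar w_y^-$. Hence the lower bound in \eqref{eq:regular} holds for every pair when $c_0\le1\wedge m_n^{-2}$.

\subsection{Examples}

\begin{example}[Power laws]
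Let $X^+=X^-$ and $\p(Y>y)\sim cy^{-\alpha}$ with $\frac12<\alpha<1$, so that the weights have finite mean and infinite variance. Then $\E[uY/(1+uY)]\sim cu^\alpha\pi\alpha/\sin\pi\alpha$ as $u\downarrow0$. At $u=\gamma(r)/r^2$ this expectation equals $\gamma(r)$. Therefore the limit in Theorem~\ref{thm:div} has the tail
\[
\mu(\{|z|>r\})\sim\Big(\frac{c\pi\alpha}{\sin\pi\alpha}\Big)^{1/(1-\alpha)}r^{-2\alpha/(1-\alpha)},\qquad r\to\infty.
\]
\end{example}

\begin{example}[Stochastic block models]
Split the vertices into finitely many communities of convergent proportions, and let $p_{xy}=\kappa_{ij}/n$ for $x$ in community $i$ and $y$ in community $j$, with all $\kappa_{ij}>0$. Corollary~\ref{cor:general}(ii) applies with $s=1$, the local limit being a multi-type Poisson tree.
\end{example}

\begin{example}[Sparse noise]
Take any deterministic digraph with $O(n)$ edges, and add each missing edge independently with probability $c/n$, for a fixed $c>0$. Assumption~\ref{ass:general} holds with $s=1$. So whenever the resulting graphs converge locally, as they do for the directed path, their spectra converge to the Brown measure. This is a sparse and discrete counterpart of \'Sniady's regularization by Gaussian noise \cite{Sn}.
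\end{example}

\begin{example}[A lower bound on $p_{xy}$ is needed]
Arrange the vertices in layers of size $m$, with $1\ll m\ll n$, and join each vertex to each vertex of the next layer with probability $2/m$. The adjacency matrix is nilpotent. The local limit is that of the directed Erd\H{o}s--R\'enyi graph of mean degree $2$, whose Brown measure is not $\delta_0$ by \cite[Theorem 1]{CZ}.
\end{example}

\subsection{Methods and discussion}

\subsubsection*{Small singular values}
Let $N_t$ count, in a smoothed way, the squared singular values of $A_n/\sqrt s-z$ below $e^{-t}$. Theorem~\ref{thm:main} asserts that $\frac1n\int_T^\infty N_t\,dt$ is small on average for large $T$. The bound $N_t=O(n/t)$ holds on average over $z$ for any matrix with $\|\cdot\|_F^2=O(n)$, and it just fails to be integrable. We improve it in three steps.

The first step is deterministic. For most $z$, if $N_t$ is of order $n/t$, then the corresponding left and right singular vectors occupy a positive fraction of the coordinates. This follows from the subharmonicity of regularized minors, and it replaces the expansion and net arguments of earlier work.

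The second step shows that $N_t=o(n/t)$ on average. A row with many random entries is very likely to hit a spread vector, and then it removes a small singular value. This idea, and the use of the rare vertices of high degree in a graph of bounded mean degree, come from \cite{SSSa,SSSb}.

The second step gives no usable rate, so the third step sums over the scales by adding single edges and following a regularized determinant. Such determinants are followed along transpositions in \cite{HH}. A $0/1$ entry can cause a cancellation, and we show that this is rare once a few random rows have been deleted. The device is a logarithmic version of the pinning argument used for the rank of sparse matrices in \cite{CEGHR}.

\subsubsection*{Open points}
\begin{itemize}
\item Assumption~\ref{ass:general} excludes block models in which some $\kappa_{ij}$ vanish. We expect the conclusions to hold for every fixed integrable kernel.
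\item Theorem~\ref{thm:main} is an average over $z$, and gives no bound on the least singular value at a prescribed $z$. We treat only $0/1$ entries, whereas \cite{RT,SSSb} allow i.i.d.\ edge weights in the homogeneous case.
\item We study only the bulk. The results of \cite{HP} on outliers and their fluctuations are not extended here.
\end{itemize}

\section{Spreading of near-null vectors}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:sum} the model belongs to $\mathcal C_n(c_0)$, and $\Omega=[-R,R]^2$ with $R\ge1$. The point $z$ is uniform on $\Omega$ and independent of everything else; $\p$ and $\E$ include the average over $z$. We write
\[
B=A_n/\sqrt s,\qquad M=M(z)=B-z.
\]
The positive constants $C,c,\delta_0$ depend only on $c_0$ and $R$.

\subsection{Regularized determinants}
For a matrix $W$ with at most as many rows as columns, and $t\ge0$, put
\begin{gather*}
\Phi_t(W)=\log\det(WW^*+e^{-t}),\qquad L_t(W)=e^{-t}(WW^*+e^{-t})^{-1},\\
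Q_t(W)=e^{-t}(W^*W+e^{-t})^{-1},\qquad N_t(W)=\trace L_t(W)=-\partial_t\Phi_t(W).
\end{gather*}
The argument is omitted when $W=M$. The matrices $L_t$ and $Q_t$ lie between $0$ and $1$, and are smoothed projections onto the left and right near-null spaces. The function $N_t$ is non-increasing in $t$, and
\begin{equation}\label{eq:levels}
L_t\ge e^{t'-t}L_{t'},\qquad Q_t\ge e^{t'-t}Q_{t'},\qquad t'\le t.
\end{equation}

Let $W^{(x)}$ be $W$ without its row $r=W_x$, let $Q_t^{(x)}=Q_t(W^{(x)})$, and put
\[
D_t=e^{-t}+rQ_t^{(x)}r^*\in[e^{-t},\,1+\|r\|^2].
\]
The Schur complement and Sherman--Morrison formulas give
\begin{equation}\label{eq:schur}
\Phi_t(W)-\Phi_t(W^{(x)})=\log D_t,\qquad L_t(W)_{xx}=\frac{e^{-t}}{D_t},\qquad Q_t(W)=Q_t^{(x)}-\frac{Q_t^{(x)}r^*rQ_t^{(x)}}{D_t}.
\end{equation}
In particular, deleting rows increases $Q_t$. Since $1/D_t$ is a convex combination of the functions $(\sigma_i^2+e^{-t})^{-1}$, we also have
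\begin{equation}\label{eq:count}
N_t(W)-N_t(W^{(x)})=-\partial_t\log D_t\in[0,1].
\end{equation}

Call a random $0/1$ matrix $A_n$ \emph{dominated} if $\p(a_{xy}=1)\le2p_{xy}$ for all $x,y$; its entries need not be independent. Put $\Phi_\infty=\log|\det M|^2$ and
\[
\Lambda=\log\Big(1+2|z|^2+\frac2n\|B\|_F^2\Big)+\frac2n\sum_i\log^-|z-\lambda_i(B)|,
\]
where $\log^-=\max(-\log,0)$. By Jensen's inequality and the monotonicity of $N_t$, for a dominated matrix and all $t\ge0$,
\begin{equation}\label{eq:apriori}
|\Phi_t|\le n\Lambda,\qquad tN_t\le\Phi_0-\Phi_\infty\le n\Lambda,\qquad \E\Lambda^2\le C.
\end{equation}
Writing $F(t)=\E\Phi_t/n$, Theorem~\ref{thm:main} says that $F(T)-F(\infty)$ is uniformly small for large $T$ and $n$.

\subsection{Anti-concentration}
For a real random variable let $\mathcal F(\zeta,h)=\sup_a\p(a\le\zeta\le a+h)$. The Kolmogorov--Rogozin inequality \cite{Rog} states that for independent $\zeta_i$ and $0<h\le h'$,
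\[
\mathcal F\Big(\sum_i\zeta_i,h'\Big)\le C\,\frac{h'}{h}\Big(\sum_i\big(1-\mathcal F(\zeta_i,h)\big)\Big)^{-1/2}.
\]

\begin{lemma}\label{lem:LO}
Let $b,v_1,\dots,v_n\in\C^n$, let $\xi_y$ be independent Bernoulli variables of parameters $q_y$, and let $h,h'>0$. Put $V=\sum_{y:\|v_y\|\ge h}q_y(1-q_y)$. Then
\[
\p\Big(\Big\|b+\sum_y\xi_yv_y\Big\|\le h'\Big)\le\frac{C(1+h'/h)}{\sqrt V}.
\]
\end{lemma}

\begin{proof}
Let $g$ be a standard Gaussian vector in $\mathbb R^{2n}=\C^n$. Call $g$ good if the indices with $|\langle g,v_y\rangle|>h/10$ carry at least half of the sum $V$. By Markov's inequality, $g$ is good with probability at least $0.84$. For a fixed vector $v$ we have $|\langle g,v\rangle|\le\|v\|$ with probability at least $0.68$. By Fubini's theorem, the probability in the statement is therefore at most
\[
2\sup_{g\text{ good}}\p\Big(\Big|\langle g,b\rangle+\sum_y\xi_y\langle g,v_y\rangle\Big|\le h'\Big).
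\]
Now apply the Kolmogorov--Rogozin inequality at the scale $h/10$.
\end{proof}

\subsection{The spreading lemma}

\begin{lemma}\label{lem:spread}
Let $\delta\le\delta_0$ and $\delta^{-2}\le\tau\le t$. Let $B$ be any deterministic $n\times n$ matrix and let $I,E\subset[n]$. Suppose that $\|B\|_F^2\le n/\delta$ and $\sum_{x\in E}\|B_x\|\le\delta^5n$. Then the set $Z$ of $z\in\Omega$ such that
\[
N_t(M_I)\ge\frac{\delta n}{\tau}\qquad\text{and}\qquad\#\{x\in I\setminus E:\ L_t(M_I)_{xx}\ge e^{-\tau}\}\le\delta^{11}n
\]
has Lebesgue measure at most $C\delta$.
\end{lemma}

\begin{proof}
Write $L=L_t(M_I)$ and $\eps=e^{-\delta\tau/300}$. Let $\cnt(W;a)$ be the number of singular values of $W$ larger than $a$. By Weyl's inequalities, both $\cnt(W_1+W_2;a_1+a_2)$ and $\cnt(W_1W_2;a_1a_2)$ are at most $\cnt(W_1;a_1)+\cnt(W_2;a_2)$.

\smallskip\noindent\emph{Step 1: a set of coordinates that does not depend on $z$.}
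Tile $\Omega$ by squares of side $r\in[\delta^2/2,\delta^2]$. The squares $S$ with $|Z\cap S|<\delta r^2$ contain a part of $Z$ of measure at most $C\delta$. Fix one of the other squares $S$. Let $J$ consist of those $x\in I$ that lie in $E$ or satisfy $L_{xx}\ge e^{-\tau}$ on at least half of $Z\cap S$. Then $|J\setminus E|\le2\delta^{11}n$. Hence the sum $\Sigma$ of the singular values of $B_{JJ}$ satisfies
\begin{equation}\label{eq:nuclear}
\Sigma\le\sum_{x\in J}\|B_x\|\le\delta^5n+|J\setminus E|^{1/2}\|B\|_F\le3\delta^5n.
\end{equation}
Let $W_1$ and $W_2$ consist of the rows of $L^{1/2}$ indexed by $J$ and by $I\setminus J$ respectively.

\smallskip\noindent\emph{Step 2: the coordinates outside $J$.}
For every $I'\subset[n]$, the Cauchy--Binet formula shows that $\Phi_t(M_{I'}(z))$ is the logarithm of a sum of squared moduli of polynomials in $z$. It is therefore subharmonic. Let $\osc(z_0)\ge0$ be the average of $\Phi_t(M_I)$ over $\mathcal B(z_0,2r)$ minus its value at $z_0$. Since $\Phi_t(M_I)=2|I|\log|z|+o(1)$ at infinity, this function is the logarithmic potential of a positive measure of mass $2|I|$. For the function $\log|z-\lambda|$ the analogous difference has integral $\pi r^2$ over the plane. Hence
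\begin{equation}\label{eq:osc}
\int_\C\osc(z)\,dz\le2\pi r^2n.
\end{equation}

Let $z_0\in S$ and $X\subset I\setminus J$. Jacobi's identity for complementary minors gives
\[
\log\det L_{XX}=\Phi_t(M_{I\setminus X})-\Phi_t(M_I)-t|X|.
\]
By the sub-mean value property of the first term, $\log\det L_{XX}(z_0)$ is at most $\osc(z_0)$ plus the average of $\log\det L_{XX}$ over $\mathcal B(z_0,2r)$. By Hadamard's inequality, $\log\det L_{XX}\le\sum_{x\in X}\log L_{xx}$. Each term of this sum is non-positive, and is below $-\tau$ on half of $Z\cap S$. That half occupies a fraction at least $\delta/(8\pi)\ge\delta/30$ of the disk. Thus $\det L_{XX}(z_0)\le e^{\osc(z_0)}\eps^{10|X|}$. Summing over $X$, we get at every point of $S$
\[
\det(1+\eps^{-9}W_2W_2^*)=\sum_{X\subset I\setminus J}\eps^{-9|X|}\det L_{XX}\le e^{\osc+\eps n},
\]
and so
\begin{equation}\label{eq:offJ}
\cnt(W_2;\eps^4)\log(1/\eps)\le\osc+\eps n.
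\end{equation}

\smallskip\noindent\emph{Step 3: the coordinates in $J$.}
We have $\|M_I^*L^{1/2}\|\le e^{-t/2}\le\eps^3$. The rows of $M_I^*L^{1/2}$ indexed by $J$ form the matrix
\[
(B_{JJ}-z)^*W_1+(B_{I\setminus J,J})^*W_2.
\]
Assume that $z$ is not an eigenvalue of $B_{JJ}$, and let $m(z)$ be the number of singular values of $B_{JJ}-z$ below $\eps^2$. Solving for $W_1$ gives
\[
\cnt(W_1;2\eps)\le m(z)+\cnt(B;1/\eps)+\cnt(W_2;\eps^4),\qquad\cnt(B;1/\eps)\le\eps^2n/\delta.
\]
As $N_t(M_I)=\|W_1\|_F^2+\|W_2\|_F^2$ and $\|W_1\|,\|W_2\|\le1$, it follows that
\begin{equation}\label{eq:Nsplit}
N_t(M_I)\le m(z)+2\,\cnt(W_2;\eps^4)+6\eps^2n/\delta.
\end{equation}
Let $|z|\ge\eps$ and $P=1-B_{JJ}/z$. Then $P$ has at least $m(z)$ singular values below $\eps$. We use $\sigma_i(P)\le1+\sigma_i(B_{JJ})/|z|$ and $-\log|1-\lambda/z|\le|\lambda|/|z-\lambda|$ to obtain
\begin{equation}\label{eq:onJ}
m(z)\log(1/\eps)\le\sum_i\log^+\sigma_i(P)-\log|\det P|\le h(z):=\frac{\Sigma}{|z|}+\sum_\lambda\frac{|\lambda|}{|z-\lambda|},
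\end{equation}
where $\lambda$ runs over the eigenvalues of $B_{JJ}$. We have $\sum_\lambda|\lambda|\le\Sigma$, and the average of $1/|z-\lambda|$ over $S$ is at most $4/r$ for every $\lambda\in\C$. By \eqref{eq:nuclear}, the average of $h$ over $S$ is at most $C\delta^3n$.

\smallskip\noindent\emph{Step 4: conclusion.}
Multiply \eqref{eq:Nsplit} by $\log(1/\eps)=\delta\tau/300$ and insert \eqref{eq:offJ} and \eqref{eq:onJ}. For almost every $z\in Z\cap S$ with $|z|\ge\eps$,
\[
\frac{\delta^2n}{300}\le h(z)+2\osc(z)+2\eps n+\frac{\tau\eps^2n}{50}.
\]
Since $\tau\ge\delta^{-2}$, the last two terms add up to at most $\delta^2n/600$ when $\delta_0$ is small. The integral of $h+2\osc$ over all the retained squares is at most $C\delta^3n$, by \eqref{eq:osc} and Step 3. Markov's inequality concludes the proof, as the disk $|z|<\eps$ has area at most $\delta$.
\end{proof}

Let $U_\delta^\pm=\{x:\omega_x^\pm\ge\delta^{12}\}$. Given $\delta,\tau,t$ and $I$, define
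\[
\cX=\{x\in I\cap U_\delta^+:\ L_t(M_I)_{xx}\ge e^{-\tau}\},\qquad\cY=\{y\in U_\delta^-:\ Q_t(M)_{yy}\ge e^{-\tau}\}.
\]
Unless stated otherwise, $I=[n]$.

\begin{corollary}\label{cor:spread}
Let $A_n$ be dominated, $\delta\le\delta_0$, $\delta^{-2}\le\tau\le t$ and $n-|I|\le\delta n/\tau$. Then
\[
\p\big(N_t\ge2\delta n/\tau,\ \ |\cX|\wedge|\cY|\le\delta^{11}n\big)\le C\delta.
\]
\end{corollary}

\begin{proof}
For $x\notin U_\delta^+$ we have $\E\|B_x\|\le\sqrt2\,\delta^6$. By Markov's inequality, the hypotheses of Lemma~\ref{lem:spread} with $E=[n]\setminus U_\delta^+$ fail with probability at most $C\delta$. By \eqref{eq:count}, $N_t(M_I)\ge N_t-\delta n/\tau$. This proves the claim for $\cX$. For $\cY$, apply the lemma with $I=[n]$ to the transpose of $B$, noting that $L_t(M^{\mathsf T})=\overline{Q_t(M)}$.
\end{proof}

\section{Analysis of a single scale}\label{sec:single}

\subsection{Large degrees}
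When $s$ is large, every row is likely to hit a spread right near-null space. The left near-null space then cannot be spread as well.

\begin{proposition}\label{prop:large}
For all $t\ge1$ we have $t\,\E N_t\le Cn\,(t^{-1/120}+s^{-c_0/120})$.
\end{proposition}

\begin{proof}
Put $\delta=(t\wedge s^{c_0})^{-1/60}$ and $\tau=t/3$. By \eqref{eq:apriori} we may assume that $\delta\le\delta_0$. All but $2\delta^{-11}n^{1-c_0}$ rows contain at most $\delta^{11}n/2$ irregular pairs. Fix such a row $x\in U_\delta^+$, and condition on $z$ and on the other rows.

Suppose that $x\in\cX$ and $|\cY|\ge\delta^{11}n$. By \eqref{eq:schur}, at least $\delta^{11}n$ indices $y\in U_\delta^-$ satisfy $(Q_t^{(x)})_{yy}\ge e^{-t/3}$, a property that does not depend on row $x$. Also $D_t\le e^{-2t/3}$, so that $\|M_x(Q_t^{(x)})^{1/2}\|\le e^{-t/3}$. Apply Lemma~\ref{lem:LO} with $v_y=s^{-1/2}e_y^{\mathsf T}(Q_t^{(x)})^{1/2}$ and $h=s^{-1/2}e^{-t/6}$. By \eqref{eq:regular} we have $V\ge c\delta^{35}s$. Hence
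\[
\p(x\in\cX,\ |\cY|\ge\delta^{11}n)\le C\delta^{-18}(s^{-1/2}+e^{-t/6})\le C\delta^{12}.
\]
Summing over $x$ and using $n^{-c_0}\le\delta^{60}$ gives $\p(|\cX|\wedge|\cY|\ge\delta^{11}n)\le C\delta$. By Corollary~\ref{cor:spread}, $\p(N_t\ge6\delta n/t)\le C\delta$. Now \eqref{eq:apriori} and the Cauchy--Schwarz inequality give $t\,\E N_t\le C\sqrt\delta\,n$.
\end{proof}

\subsection{Bounded degrees}
In this subsection $s\le s_0$ for a fixed $s_0$. We imitate the previous argument by giving one row many additional entries. The parameters $\delta\le\delta_0$ and $K,K_1\ge1$ will not depend on $n$, and $o(1)$ refers to $n\to\infty$ with these parameters fixed.

Let $x$ be uniform in $[n]$. If $x\in U_\delta^+$, let $S$ contain each $y\in U_\delta^-$ with $(x,y)$ regular independently with probability $K/n$. Otherwise let $S=\emptyset$. Let $A_n''$ be $A_n$ with all the edges from $x$ to $S$ switched on. Let $\cK$ be the event that $x$ has more than $K_1$ out-neighbors in $A_n''$. Put $A_n'=A_n$ on $\cK$, and $A_n'=A_n''$ otherwise. Primes on $M$ and $D_t$ have the same meaning, $D_t$ always referring to row $x$. For the original model, let $\pi_x$ and $\pi_x'$ be the laws of row $x$ of $A_n$ and of $A_n'$, given $x$.

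\begin{lemma}\label{lem:star}
We have $\pi_x'\le\Gamma\pi_x$, where $\Gamma=1+(1+K/(c_0\delta^{24}))^{K_1}$. Moreover, for any dominated $A_n$ and $\log s_0\le\tau\le t$,
\begin{gather}
\p(\cK)\le(Cs_0+K)/K_1,\label{eq:K}\\
\p\big(x\in U_\delta^+,\ |\cY|\ge\delta^{11}n,\ D_t''<e^{-2\tau}\big)\le C(\delta^{11}K)^{-1/2}+o(1).\label{eq:hit}
\end{gather}
\end{lemma}

\begin{proof}
Identify a row with its support $O$. The event $\cK$ contributes at most $\pi_x(O)$ to $\pi_x'(O)$. If $|O|\le K_1$, the remaining contribution is at most $\sum_H\pi_x(O\setminus H)(K/n)^{|H|}$, where $H$ runs over the subsets of $O$ that can be contained in $S$. For such $H$, \eqref{eq:regular} gives $\pi_x(O\setminus H)\le\pi_x(O)(n/(c_0\delta^{24}))^{|H|}$. This proves the first claim, and \eqref{eq:K} is Markov's inequality.

With probability $1-o(1)$, row $x$ has at most $\delta^{11}n/2$ irregular pairs and at most $\delta^{11}n/4$ edges. If also $x\in U_\delta^+$ and $|\cY|\ge\delta^{11}n$, then at least $\delta^{11}n/4$ indices $y\in\cY$ with $a_{xy}=0$ can enter $S$. They satisfy $(Q_t^{(x)})_{yy}\ge e^{-\tau}$. Condition on $(A_n,z,x)$ and apply Lemma~\ref{lem:LO} to $M_x''(Q_t^{(x)})^{1/2}$, with $h=s^{-1/2}e^{-\tau/2}$ and $h'=e^{-\tau}\le h$. This gives \eqref{eq:hit}.
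\end{proof}

\begin{proposition}\label{prop:middle}
For every $\eps\in(0,1)$ and $s_0$ there is $T$ such that $t\,\E N_t\le3\eps n$ whenever $s\le s_0$ and $T\le t\le n/T$.
\end{proposition}

\begin{proof}
Take $T\ge4/\eps$, so that $k=\eps n/t\ge4$. Define
\[
\Psi(M)=\int_{t/2}^t(N_u-k)_+\,du\le n\Lambda.
\]
Since $\Psi\ge\frac t2(N_t-k)$, it suffices to prove that $\E\Psi\le\eps n$. For $\theta\in[0,1]$ let $\p^\theta$ make the rows independent, with laws
\[
\pi_x^\theta=\pi_x+\frac{\theta}{2\Gamma}(\pi_x-\pi_x').
\]
By Lemma~\ref{lem:star}, $\frac12\pi_x\le\pi_x^\theta\le\frac32\pi_x$, so $A_n$ is dominated under $\p^\theta$. The function $\psi(\theta)=\E^\theta\Psi/n$ takes values in $[0,C]$, and
\begin{equation}\label{eq:psiprime}
\psi'(\theta)=\frac1{2\Gamma}\,\E^\theta\Big[\frac{d\pi_x}{d\pi_x^\theta}\,\big(\Psi(M)-\Psi(M')\big)\Big],\qquad\frac23\le\frac{d\pi_x}{d\pi_x^\theta}\le2.
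\end{equation}
We will choose $g>0$ and $\delta,K,K_1$, independently of $t$ and $n$, so that for large $T$
\begin{equation}\label{eq:drift}
\psi(\theta)\ge\eps\quad\Longrightarrow\quad\psi'(\theta)\ge gt/(4\Gamma).
\end{equation}
Then $\psi(0)>\eps$ would force $\psi(1)\ge gt/(4\Gamma)$, which is impossible for large $T$.

Put $\ell_u=-\partial_u\log D_u$ and $\ell_u''=-\partial_u\log D_u''$. By \eqref{eq:count}, both lie in $[0,1]$, and $N_u(M'')=N_u-\ell_u+\ell_u''$. Considering separately the cases $N_u\ge k+1$, $|N_u-k|<1$ and $N_u\le k-1$, we find
\[
\Psi(M)-\Psi(M'')\ge G-H,\qquad G=\int_{t/2}^t\ell_u\one_{\{N_u\ge k+1\}}\,du,\qquad H=\int_{t/2}^t\ell_u''\one_{\{N_u\ge k-1\}}\,du.
\]
Also $|\Psi(M)-\Psi(M'')|\le t/2$, and $M'=M$ if $x\notin U_\delta^+$. Therefore
\begin{equation}\label{eq:GH}
2\Gamma\psi'(\theta)\ge\tfrac23\,\E^\theta[G\one_{\{x\in U_\delta^+\}}]-2\,\E^\theta[H\one_{\{x\in U_\delta^+\}}]-t\,\p^\theta(\cK).
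\end{equation}

\smallskip\noindent\emph{Lower bound on $G$.}
Assume $\psi(\theta)\ge\eps$, and let $u_1=t/2+\alpha t$ with $\alpha=c\eps$. By \eqref{eq:apriori},
\[
\Psi\le2\alpha n\Lambda+t/2+n\Lambda\one_{\{N_{u_1}\ge k+1\}},\qquad t/2\le\eps n/8.
\]
For $c$ small this gives $\p^\theta(N_{u_1}\ge k+1)\ge c\eps^2$. Apply Corollary~\ref{cor:spread} at level $u_1$, with $\tau=\alpha t/2$ and with a small enough multiple $\delta_1$ of $\eps^2$ in place of $\delta$. With probability at least $c\eps^2\delta_1^{11}/2$, we then have
\[
N_{u_1}\ge k+1,\qquad x\in U_{\delta_1}^+,\qquad(L_{u_1})_{xx}\ge e^{-\alpha t/2}.
\]
On this event, \eqref{eq:schur} gives $G\ge\log D_{t/2}-\log D_{u_1}\ge-t/2+u_1-\alpha t/2=\alpha t/2$. Hence there is $g\in(0,1)$, depending on $\eps$ but not on $\delta,K,K_1$, such that $\E^\theta[G\one_{\{x\in U_\delta^+\}}]\ge gt$ for every $\delta\le\delta_1$.

\smallskip\noindent\emph{Upper bound on $H$.}
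Now let $\tau=gt/100$ and $\delta\le\delta_1\wedge(\eps g/400)$, so that $k-1\ge2\delta n/\tau$. The function $D_u''$ is non-increasing. So the levels $u$ with $D_u''\ge e^{-2\tau}$ contribute at most $2\tau+\log(1+\|M_x''\|^2)$ to $H$. For the other levels we use $\ell_u''\le1$, and apply Corollary~\ref{cor:spread} and \eqref{eq:hit} at each level $u$. This gives
\[
\E^\theta[H\one_{\{x\in U_\delta^+\}}]\le\frac{gt}{50}+\log(C+2K)+t\big(C\delta+C(\delta^{11}K)^{-1/2}+o(1)\big).
\]
Insert both bounds and \eqref{eq:K} into \eqref{eq:GH}. Choose $\delta$ small, then $K$ large, then $K_1$ large, and finally $T$ large; recall that $n\ge T^2$. The right-hand side of \eqref{eq:GH} is then at least $gt/2$, which proves \eqref{eq:drift}.
\end{proof}

The last few singular values need a different argument, because $k$ would be smaller than one.

\begin{proposition}\label{prop:top}
For every $\kappa>0$ and $s_0$, we have $\p(N_{\kappa n}\ge1/2)\to0$ as $n\to\infty$, uniformly for $s\le s_0$.
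\end{proposition}

\begin{proof}
Let $t=\kappa n$, $\tau=t/4$ and $\delta\le\delta_0\wedge(\kappa/16)$. This time we take $K$ random, uniform on $\{2^{j+1},\dots,2^{2j}\}$ for a large integer $j$. The first claim of Lemma~\ref{lem:star} still holds, with the value of $\Gamma$ corresponding to $K=2^{2j}$.

The law of $A_n'$ has density $\frac1n\sum_x\frac{d\pi_x'}{d\pi_x}$ with respect to that of $A_n$. This is an average of independent variables of mean one, bounded by $\Gamma$, so its variance is at most $\Gamma^2/n$. By \eqref{eq:schur} and \eqref{eq:apriori},
\begin{equation}\label{eq:stationary}
\E\log(D_t'/D_t)=\E\Phi_t(M')-\E\Phi_t(M)\le C\Gamma\sqrt n.
\end{equation}

We next show that the event $\mathcal L=\{D_t''<D_t/(4n)^2\}$ is unlikely. Condition on $(A_n,z,x)$. Put $b=M_x(Q_t^{(x)})^{1/2}$ and $v_y=s^{-1/2}e_y^{\mathsf T}(Q_t^{(x)})^{1/2}$. On $\mathcal L$,
\[
\Big\|b+\sum_{y\in S,\ a_{xy}=0}v_y\Big\|<\frac{\|b\|}{4n}.
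\]
Let $m$ be the number of $y$ with $a_{xy}=0$ that can enter $S$ and satisfy $\|v_y\|\ge\|b\|/(2n)$. If none of them enters $S$, the norm above is at least $\|b\|/2$. Combining this with Lemma~\ref{lem:LO}, the probability of $\mathcal L$ given $K$ is at most
\[
C\min\{Km/n,\ (Km/n)^{-1/2}\}.
\]
The sum of this bound over all powers of two is at most $C$. Hence $\p(\mathcal L)\le C/j$.

For large $n$ we always have $\log(D_t'/D_t)\ge-t-\log(1+\|M_x\|^2)\ge-2t$. If $x\in\cX$, then $D_t\le e^{-3t/4}$. Therefore
\[
\log(D_t'/D_t)\ge-2\log(4n)-2t\one_{\mathcal L}+\frac t4\,\one_{\{x\in\cX,\ D_t''\ge e^{-t/2}\}\setminus\cK}.
\]
By Corollary~\ref{cor:spread}, $\p(x\in\cX,\ |\cY|\ge\delta^{11}n)\ge\delta^{11}(\p(N_t\ge1/2)-C\delta)$. Take expectations, divide by $t$, and use \eqref{eq:K}, \eqref{eq:hit} and \eqref{eq:stationary}. We obtain
\[
\p(N_t\ge1/2)\le C\delta+C\delta^{-11}\Big(\frac1j+(\delta^{11}2^j)^{-1/2}+\frac{s_0+2^{2j}}{K_1}\Big)+o(1).
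\]
Let $n$, $K_1$ and $j$ tend to infinity in this order, and then let $\delta\downarrow0$.
\end{proof}

\subsection{All degrees}

\begin{corollary}\label{cor:single}
The following hold uniformly over $\mathcal C_n(c_0)$.
\begin{enumerate}
\item[(i)] For every $\eps>0$ and $b\ge1$, if $T$ is large enough, then $F(t)-F(t')\le\eps$ whenever $T\le t\le t'\le(bst)\wedge(n/T)$.
\item[(ii)] For every $\kappa>0$, $F(\kappa n)-F(\infty)\to0$ as $n\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) We have $F(u)-F(2u)\le u\,\E N_u/n$. Cover $[t,t']$ by at most $1+\log_2(bs)$ intervals $[u,2u]$ with $u=2^it\le t'$. Proposition~\ref{prop:large} gives
\[
F(t)-F(t')\le CT^{-1/120}+C(1+\log_2(bs))s^{-c_0/120}.
\]
This is at most $\eps$ if $T$ is large and $s$ exceeds some $s_0(\eps,b)$. For $s\le s_0$ the number of intervals is bounded, and Proposition~\ref{prop:middle} applies to each of them.

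(ii) We have $\p(N_{\kappa n/2}\ge1/2)\to0$, by Proposition~\ref{prop:large} for large $s$ and by Proposition~\ref{prop:top} for bounded $s$. If $N_{\kappa n/2}<1/2$, every squared singular value exceeds $e^{-\kappa n/2}$, and so $\Phi_{\kappa n}-\Phi_\infty\le ne^{-\kappa n/2}$. The exceptional event is handled by \eqref{eq:apriori}.
\end{proof}

\section{Summation over the scales}\label{sec:sum}

\subsection{Adding one edge}
The next lemma bounds the loss from a cancellation by the effect of deleting a row.

\begin{lemma}\label{lem:edge}
Let $W^+=W+s^{-1/2}e_xe_y^{\mathsf T}$. With $L=L_t(W)$, $Q=Q_t(W)$ and $Q^{(x)}=Q_t(W^{(x)})$,
\[
\Phi_t(W^+)-\Phi_t(W)\ge\log\Big(1+\frac{e^tL_{xx}Q_{yy}}{2s}\Big)-2\log\frac{Q^{(x)}_{yy}}{Q_{yy}}.
\]
\end{lemma}

\begin{proof}
Put $\zeta=W_xQ^{(x)}e_y$. By \eqref{eq:schur},
\[
a:=\frac{e^tL_{xx}Q_{yy}}s=\frac{Q_{yy}}{sD_t},\qquad b:=\frac{Q^{(x)}_{yy}}{Q_{yy}}-1=\frac{|\zeta|^2}{D_tQ_{yy}}.
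\]
The Schur complement of row $x$ in $W^+$ is $D_t^+=D_t+2s^{-1/2}\mathrm{Re}\,\zeta+Q^{(x)}_{yy}/s$. Hence
\[
\frac{D_t^+}{D_t}=\Big|1+\frac{\zeta}{\sqrt s\,D_t}\Big|^2+a\ge(1-\sqrt{ab})^2+a.
\]
The Cauchy--Schwarz inequality gives $1\le\big((1-\sqrt{ab})^2+a/2\big)(1+2b)$. Thus
\[
D_t^+/D_t\ge(1+2b)^{-1}+a/2\ge(1+a/2)(1+b)^{-2}.\qedhere
\]
\end{proof}

\subsection{From one scale to the next}
Let $q_{xy}=\frac{c_0s}{2n}\omega_x^+\omega_y^-$ for regular pairs, and $q_{xy}=0$ otherwise. In this section $\p^\theta$, for $\theta\in[0,1]$, denotes the model with independent entries of parameters $p_{xy}^\theta=p_{xy}-\theta q_{xy}$. It is dominated and belongs to $\mathcal C_n(c_0/2)$. Put $F(t,\theta)=\E^\theta\Phi_t/n$.

\begin{proposition}\label{prop:step}
Let $\delta\le\delta_0$, $\delta^{-300}\le t\le\delta^{300}n$ and $n^{-c_0}\le\delta^{300}$. Put $w=\delta^{-150}/t$. Then for $0\le\theta\le1-w$,
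\[
F(t,\theta)\ge\min_{\theta'\in[\theta,\theta+w]}F(3t/4,\theta')-3\delta.
\]
\end{proposition}

\begin{proof}
Let $\ell=\lfloor\delta^3n/t\rfloor$. Let $x_1,\dots,x_\ell$ be independent uniform vertices and put $I_i=[n]\setminus\{x_1,\dots,x_i\}$. Let $I=I_i$ for an independent $i$, uniform on $\{0,\dots,\ell-1\}$. Define $\widetilde F(\theta)=\E^\theta\Phi_t(M_I)/n$. By \eqref{eq:schur} and Jensen's inequality,
\begin{equation}\label{eq:pinerror}
|\widetilde F(\theta)-F(t,\theta)|\le\ell(t+C)/n\le\delta.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
F(3t/4,\theta)-F(t,\theta)\ge\delta\quad\Longrightarrow\quad\widetilde F'(\theta)\le-\delta^{141}t.
\end{equation}
This implies the proposition. Indeed, let $m$ be the minimum in the statement, and suppose that $F(t,\theta)<m-3\delta$. Then $\widetilde F(\theta)<m-2\delta$. By \eqref{eq:pinerror}, the claim applies at every point of $[\theta,\theta+w]$ where $\widetilde F<m-2\delta$. So $\widetilde F$ stays below this value and decreases by at least $\delta^{-9}$ on the interval. This contradicts $|\widetilde F|\le C$.

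To prove \eqref{eq:claim}, differentiate in the edge probabilities:
\[
-\widetilde F'(\theta)=\frac1n\sum_{x,y}\frac{q_{xy}}{1-p_{xy}^\theta}\,\E^\theta\Big[\one_{\{x\in I,\ a_{xy}=0\}}\big(\Phi_t(M_I+s^{-1/2}e_xe_y^{\mathsf T})-\Phi_t(M_I)\big)\Big].
\]
Only regular pairs contribute, and for them $1\le(1-p_{xy}^\theta)^{-1}\le2$. Lemma~\ref{lem:edge} gives $-\widetilde F'(\theta)\ge G-H$, where
\begin{align*}
G&=\frac1n\,\E^\theta\sum_{x\in I,\ y\in[n]}q_{xy}\one_{\{a_{xy}=0\}}\log\Big(1+\frac{e^tL_t(M_I)_{xx}Q_t(M_I)_{yy}}{2s}\Big),\\
H&=\frac{4s}{n^2}\sum_{x,y}\E^\theta\log\frac{Q_t(M_{I\setminus\{x\}})_{yy}}{Q_t(M_I)_{yy}}.
\end{align*}

\smallskip\noindent\emph{Upper bound on $H$.}
Averaging over $x$ amounts to passing from $I_i$ to $I_{i+1}$, so the average over $i$ telescopes. Since $Q_t(M_{I_\ell})_{yy}\le1$ and $Q_t(M)_{yy}\ge(1+e^t\|Me_y\|^2)^{-1}$,
\begin{equation}\label{eq:H}
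H\le\frac{4s}{n\ell}\sum_y\E^\theta\log(1+e^t\|Me_y\|^2)\le\frac{4s(t+C)}{\ell}\le\frac{16st^2}{\delta^3n}.
\end{equation}

\smallskip\noindent\emph{Lower bound on $G$.}
Put $t'=3t/4$. We have $\Phi_{t'}-\Phi_t\le(tN_{t'}/4)\wedge n\Lambda$. So the hypothesis of \eqref{eq:claim} gives $\p^\theta(N_{t'}\ge2\delta n/t)\ge c\delta^2$. Given $I$, apply Corollary~\ref{cor:spread} at level $t'$, with $\tau=t/8$ and with $\delta^3$ in place of $\delta$. With probability at least $c\delta^2/2$, both $\cX$ and $\cY$ have at least $\delta^{33}n$ elements. By \eqref{eq:levels} and $Q_t(M_I)\ge Q_t(M)$,
\[
e^tL_t(M_I)_{xx}Q_t(M_I)_{yy}\ge e^{t/4},\qquad(x,y)\in\cX\times\cY.
\]
The regular pairs in $\cX\times\cY$ have $q_{xy}\ge c\delta^{72}s/n$.

Any product of two sets of size at least $\delta^{33}n$ contains at least $\delta^{66}n^2/2$ regular pairs. By Hoeffding's inequality and a union bound, outside an event of probability $4^ne^{-\delta^{66}n^2/16}\le\delta^3$, in every such product at least a quarter of the regular pairs have $a_{xy}=0$. Hence
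\begin{equation}\label{eq:G}
G\ge c\,\delta^{140}\,s\log\Big(1+\frac{e^{t/4}}{2s}\Big).
\end{equation}

\smallskip\noindent\emph{Comparison.}
Recall that $s\le n$. If $e^{t/8}\ge2n$, the logarithm in \eqref{eq:G} is at least $t/8$. Otherwise it is at least $e^{t/8}/(4n)\ge t^3/n$. In both cases it is at least $\delta^{-144}t^2/n$, by the assumptions on $t$. So \eqref{eq:H} gives $H\le G/2$ for small $\delta_0$. Finally, $s\log(1+u/s)\ge\log(1+u)$ for $s\ge1$, and therefore $G/2\ge\delta^{141}t$. This proves \eqref{eq:claim}.
\end{proof}

\subsection{Proof of the singular value bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a small $\eps>0$ and put $b=\eps^{-151}$. Let $T\ge\eps^{-300}$ be given by Corollary~\ref{cor:single}(i) for the class $\mathcal C_n(c_0/2)$. Put $\kappa=1/T$ and $t_0=bsT$. We show that, uniformly over the class,
\begin{equation}\label{eq:goal}
F(T)-F(3\kappa n/4)\le C\eps+o(1).
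\end{equation}
Together with Corollary~\ref{cor:single}(ii) and the monotonicity of $F$, this proves the theorem.

If $t_0>\kappa n$, then \eqref{eq:goal} follows from Corollary~\ref{cor:single}(i). Otherwise let $t_j=(4/3)^jt_0$, and let $J$ be the largest index with $t_J\le\kappa n$. Set
\[
\delta_j=\eps(3/4)^{j/300}+(t_j/n)^{1/300}+n^{-c_0/300},\qquad w_j=\delta_j^{-150}/t_j.
\]
For large $n$, each pair $(\delta_j,t_j)$ with $j\le J$ satisfies the hypotheses of Proposition~\ref{prop:step}. Since $J=O(\log n)$ and $\kappa\le\eps^{300}$,
\[
\sum_{j=1}^J\delta_j\le C\eps+o(1),\qquad w:=\sum_{j=1}^Jw_j\le\frac{C\eps^{-150}}{t_0}=\frac{C\eps}{sT}\le1.
\]
Apply Proposition~\ref{prop:step} for $j=J,\dots,1$, and then Corollary~\ref{cor:single}(i) to each of the models $\p^\theta$. We get
\[
F(3\kappa n/4)\ge F(t_J,0)\ge\min_{\theta\le w}F(t_0,\theta)-C\eps-o(1)\ge\min_{\theta\le w}F(T,\theta)-C\eps-o(1).
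\]
By \eqref{eq:schur}, switching one edge in row $x$ changes $\Phi_T$ by at most $T+\log(C+2\|B_x\|^2)$. As $q_{xy}\le s/n$, it follows that $|\partial_\theta F(T,\theta)|\le CsT$. The last minimum is therefore at least $F(T)-CsTw\ge F(T)-C\eps$. This proves \eqref{eq:goal}.
\end{proof}

\section{Bulk analysis}\label{sec:bulk}

From now on $z$ is deterministic, $B=A_n/\sqrt{s_n}$ and $\mu_n=\mu_B$. For $f\in C_c^\infty(\C)$, Girko's formula reads
\begin{equation}\label{eq:girko}
\int f\,d\mu_n=\frac1{4\pi n}\int\Delta f(z)\,\Phi_\infty(z)\,dz.
\end{equation}
Weyl's inequality gives $\E\int|\lambda|^2d\mu_n\le\E\|B\|_F^2/n\le1/c_0$. Hence the measures $\mu_n$ are tight, and it suffices to consider such $f$.

\subsection{General model and bounded degrees}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
(i) Let $u_t(z)=\int\log(\sigma^2+e^{-t})\,d\nu_z(\sigma)$. The bound on $\E\|B\|_F^2$ upgrades the weak convergence to $\E|\Phi_t(z)/n-u_t(z)|\to0$, and this holds boundedly on compact sets. The functions $\E\Phi_t/n$ are subharmonic and uniformly Lipschitz, so $u_t$ is subharmonic. As $t\to\infty$, $u_t$ decreases to $u=2\int\log\sigma\,d\nu_z$.

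By Theorem~\ref{thm:main}, $u$ is locally integrable, hence subharmonic, and $\E\int_\Omega|\Phi_\infty/n-u|\,dz\to0$ for every compact $\Omega$. By \eqref{eq:girko} and tightness, $\mu_n$ converges weakly in probability to the probability measure $\mu=\Delta u/(4\pi)$. The second moment bound allows us to pass to the limit in the logarithmic potentials as well. So the two sides of \eqref{eq:brown} agree almost everywhere. Being subharmonic, they agree everywhere.

(ii) Let $B^K$ be obtained from $B$ by erasing the edges that touch a vertex of total degree larger than $K$. The diagonal entries of a power of $(B^K-z)^*(B^K-z)$ are bounded functions of balls of fixed radius, and $\|B^K\|\le K$. Local convergence and the method of moments give $\E\nu_{B^K-z}\to\nu_z^K$.

The matrix $B-B^K$ has expected rank $O(n/K)$. By interlacing, the distribution functions of $\E\nu_{B-z}$ and $\E\nu_{B^K-z}$ differ by $O(1/K)$. Thus $\nu_z^K$ has a limit $\nu_z$, and $\E\nu_{B-z}\to\nu_z$. Changing one row moves the distribution function of $\nu_{B-z}$ by at most $1/n$. By the bounded differences inequality, $\nu_{B-z}\to\nu_z$ in probability, and (i) applies.
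\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
Assumption~\ref{ass:sparse} holds because $s_n$ is bounded, so it remains to check local convergence. By Assumption~\ref{ass:weights} the weights are uniformly integrable, and $\max_x\bar w_x^\pm=o(n)$. Explore the graph from a uniform vertex.

Suppose that the type of the current vertex $x$ converges to $(x^+,x^-)$. Its unexplored out-edges are independent, with probabilities $s_n\bar w_x^+\bar w_y^-/n$ that tend to zero uniformly in $y$. The measures $\frac1n\sum_y\bar w_y^-\delta_{(\bar w_y^+,\bar w_y^-)}$ converge weakly to $y^-d\rho$. So the types of the new out-neighbors converge to a Poisson process of intensity $sx^+y^-d\rho$. The in-neighbors are treated in the same way. Up to any fixed depth, the number and the types of the discovered vertices are tight, so with probability tending to one there is no further edge among them. The local limit is therefore $\mathcal T(s,\rho)$.
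\end{proof}

\subsection{Diverging degrees}
Fix $z\ne0$, and put $r=|z|$ and $\eta=e^{-t/2}$. For $\alpha,\beta\ge0$ let $\cD=(\eta+X^+\beta)(\eta+X^-\alpha)+r^2$, and consider the equations
\begin{equation}\label{eq:dyson}
\alpha=\E\frac{X^+(\eta+X^-\alpha)}{\cD},\qquad\E\frac{\eta+X^-\alpha}{\cD}=\E\frac{\eta+X^+\beta}{\cD}.
\end{equation}
They are a product-profile case of the master equations of \cite{CHNR}. We derive them directly, since our weights are unbounded.

\begin{lemma}\label{lem:dyson}
Under the assumptions of Theorem~\ref{thm:div}, every subsequence has a further subsequence along which $\frac zn\partial_z\Phi_t\to r^2\,\E[1/\cD]$ in probability, for some solution $(\alpha,\beta)$ of \eqref{eq:dyson}.
\end{lemma}

\begin{proof}
For a square matrix $W$ let
\[
\mathcal R=\begin{pmatrix}\eta&W\\-W^*&\eta\end{pmatrix}^{-1},\qquad\|\mathcal R\|\le1/\eta.
\]
Its blocks include $\mathcal R^{11}=\eta(WW^*+\eta^2)^{-1}$, $\mathcal R^{22}=\eta(W^*W+\eta^2)^{-1}$ and $\mathcal R^{21}=W^*(WW^*+\eta^2)^{-1}$. For $W=M$ we have $\partial_z\Phi_t=-\trace\mathcal R^{21}$. This trace changes by $o(n)$ under perturbations of $W$ of bounded rank, or of Frobenius norm $o(\sqrt n)$.

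Choose $K_n\to\infty$ with $K_n^4(1/s_n+s_n/n)\to0$. Put $u_x=\bar w_x^+\wedge K_n$ and $v_x=\bar w_x^-\wedge K_n$. Couple $A_n$ with a matrix $\widetilde A_n\le A_n$ of parameters $s_nu_xv_y/n$. By uniform integrability, $\E\|A_n-\widetilde A_n\|_F^2=o(ns_n)$, and $\E\widetilde A_n$ has rank at most one. We may therefore take $W=\Xi-z$, with $\Xi=(\widetilde A_n-\E\widetilde A_n)/\sqrt{s_n}$.

Let $\alpha_n=\frac1n\sum_xu_x\mathcal R^{11}_{xx}$ and $\beta_n=\frac1n\sum_xv_x\mathcal R^{22}_{xx}$. Resampling a row changes $\mathcal R$ by a matrix of rank at most two and norm at most $2/\eta$. The same holds for deleting a vertex, if the smaller inverse is padded with zeros. So either operation changes $\alpha_n$ and $\beta_n$ by $O(K_n/n)$. By the Efron--Stein inequality their variances are $O(K_n^2/n)$.

Let $\widehat{\mathcal R}$ be the inverse with vertex $x$ deleted. Let $a$ and $b$ be row $x$ and column $x$ of $\Xi$ without the diagonal entry. The $2\times2$ block of $\mathcal R$ at $x$ is the inverse of
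\[
\begin{pmatrix}\eta+a\widehat{\mathcal R}^{22}a^*&-z+\Xi_{xx}-a\widehat{\mathcal R}^{21}b\\ \bar z-\Xi_{xx}-b^*\widehat{\mathcal R}^{12}a^*&\eta+b^*\widehat{\mathcal R}^{11}b\end{pmatrix}.
\]
The vectors $a,b$ are independent of each other and of $\widehat{\mathcal R}$. Their entries are independent and centered, with $\E\Xi_{xy}^2=\frac{u_xv_y}n(1-\frac{s_nu_xv_y}n)$ and $\E\Xi_{xy}^4\le K_n^2/(ns_n)$. Hence each of the four forms has conditional variance $O(K_n^2/s_n+K_n^4/n)$, and the off-diagonal ones have mean zero. Uniformly in $x$, the matrix above is therefore within $o(1)$ in $L^1$ of
\[
\begin{pmatrix}\eta+u_x\E\beta_n&-z\\\bar z&\eta+v_x\E\alpha_n\end{pmatrix}.
\]
Both matrices have inverses of norm at most $1/\eta$, so their inverses are close as well. With $\cD_x$ the determinant of the last matrix, we get, up to errors $o(1)$ in $L^1$,
\[
\mathcal R^{11}_{xx}=\frac{\eta+v_x\E\alpha_n}{\cD_x},\qquad\mathcal R^{22}_{xx}=\frac{\eta+u_x\E\beta_n}{\cD_x},\qquad\mathcal R^{21}_{xx}=-\frac{\bar z}{\cD_x}.
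\]
Pass to a subsequence along which the bounded sequences $\E\alpha_n$ and $\E\beta_n$ converge. Average over $x$, using Assumption~\ref{ass:weights}. The definition of $\alpha_n$ and the identity $\trace\mathcal R^{11}=\trace\mathcal R^{22}$ give \eqref{eq:dyson}, and the third formula gives the limit of $\frac zn\partial_z\Phi_t$.
\end{proof}

\begin{lemma}\label{lem:eta}
Every solution of \eqref{eq:dyson} satisfies $r^2\,\E[1/\cD]\in[0,1]$. Along any sequence of solutions with $\eta\to0$, we have $r^2\,\E[1/\cD]\to1-\gamma(r)$.
\end{lemma}

\begin{proof}
The first claim follows from $\cD\ge r^2$. Let $m/\eta$ be the common value in the second equation of \eqref{eq:dyson}. Expanding $1=\E[\cD/\cD]$ and using the first equation gives
\begin{equation}\label{eq:one}
1=m+\alpha\beta+r^2\,\E[1/\cD].
\end{equation}
Hence $\alpha\wedge\beta\le1$, and so $m\le(\eta^2+\eta\,\E X^++\eta\,\E X^-)/r^2\to0$. Pass to a subsequence with $\alpha\beta\to\gamma$. Since
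\[
0\le\E\big[1-(\alpha\beta Y+r^2)/\cD\big]\le2m,
\]
we have $\cD\to\gamma Y+r^2$ in probability.

The first equation in \eqref{eq:dyson} shows that $\E[Y/\cD]\le1$: either $\alpha>0$ and we divide by $\alpha$, or $X^+=0$ almost surely. By Fatou's lemma, $\E[Y/(\gamma Y+r^2)]\le1$. Passing to the limit in \eqref{eq:one} gives $1-\gamma=\E[r^2/(\gamma Y+r^2)]$, that is,
\[
\gamma\Big(1-\E\frac{Y}{\gamma Y+r^2}\Big)=0.
\]
These two facts force $\gamma=\gamma(r)$, and \eqref{eq:one} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
By Theorem~\ref{thm:main}, we may replace $\Phi_\infty$ by $\Phi_t$ in \eqref{eq:girko}, with an error that vanishes in $L^1$ when $n\to\infty$ and then $t\to\infty$. Integration by parts gives
\[
\frac1{4\pi n}\int\Delta f\,\Phi_t\,dz=-\frac1\pi\int\partial_{\bar z}f\ \frac{\partial_z\Phi_t}{n}\,dz.
\]
For fixed $t$ we have $|\partial_z\Phi_t|/n\le1/\eta$. By Lemmas~\ref{lem:dyson} and~\ref{lem:eta}, the quantity
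\[
\limsup_{n\to\infty}\E\Big|\frac{\partial_z\Phi_t}{n}-\frac{1-\gamma(|z|)}{z}\Big|
\]
is at most $1/|z|$, and it tends to zero as $t\to\infty$ for every $z\ne0$. By Fatou's lemma and dominated convergence,
\[
\int f\,d\mu_n\longrightarrow-\frac1\pi\int\partial_{\bar z}f(z)\,\frac{1-\gamma(|z|)}{z}\,dz\qquad\text{in probability}.
\]
The function $(1-\gamma(|z|))/z$ is the Cauchy transform $\int(z-\lambda)^{-1}d\mu(\lambda)$ of the rotation invariant measure $\mu$ in the statement. By the Cauchy--Pompeiu formula, the limit equals $\int f\,d\mu$.
\end{proof}

\end{document}
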